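\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[boxed]{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Ex}{\mathop{\mathbf{E}}}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\newcommand{\Var}{\mathop{\mathbf{Var}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharper Bounds for Constrained Signaling in Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer sells a random good in a second-price auction and can describe it only by one of a limited set of signals. We strengthen the main results of Dughmi, Immorlica and Roth on this problem. For inner product valuations we determine, up to a constant factor, the number of bits needed for near-optimal welfare, for every number of bidders, every dimension and every small enough error. For arbitrary known valuations we improve the approximation ratio for revenue with $k$ signals from $6.47$ to $1.84$, against a known hardness of $e/(e-1)\approx1.58$. We also answer two of their open questions. Revenue in bipartite signaling admits a constant approximation, namely $2.63$. With unknown valuations and any fixed $k$, the best possible polynomial-time ratio for welfare and for revenue is $k$, unless $\mathsf{P}=\mathsf{NP}$.
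\end{abstract}

\section{Introduction}

A wine list has room for one line per bottle. The sommelier knows the slope on which the grapes grew, the week they were picked and the wood of the barrel. The diner reads ``dry, medium-bodied'' and decides what to pay. Whoever writes the list must choose a small vocabulary, and with it which bottles the customers will be unable to tell apart.

Dughmi, Immorlica and Roth~\cite{DIR} formalized this choice for auctions. A seller commits to a \emph{signaling scheme}, observes a random item, announces a signal, and runs a second-price auction. The number of signals is bounded, and some signals may be forbidden for some items. We consider two questions: \emph{how many signals does the seller need, and how well can they be chosen in polynomial time?}

We begin with inner product valuations over $d$ features. For $n$ bidders drawn i.i.d.\ from a known prior, the multiplicative weights scheme of \cite{DIR} comes within $\epsilon$ of the full-information welfare using $O(\epsilon^{-2}\log d\cdot\log(n\log d/\epsilon))$ bits. No lower bound was given. We show that the right number of bits is
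\[
\Theta\left(\log\binom{m+d}{d}\right),\qquad\text{where } m=\left\lceil 2\min(d,\ln n)/\epsilon^2\right\rceil
\]
(Theorem~\ref{thm:bits}). The upper bound comes from a standard sampling argument, needs no knowledge of the priors, and allows correlated bidders. Our main contribution here is the lower bound, which holds even for i.i.d.\ bidders with a known prior.

We then turn to arbitrary valuations known to the seller. For welfare, the $e/(e-1)$-approximation of \cite{DIR} is optimal. For revenue with $k$ signals they prove a ratio of $8.17$, state a refinement to $6.47$, and show that beating $e/(e-1)$ is $\mathsf{NP}$-hard. We obtain $1.84$ (Theorem~\ref{thm:rev}). We round a linear program in which each signal is assigned two bidders, both of whom must value it. When the two want mostly the same items, we keep them together. When they want mostly different items, we serve them separately and find them new partners afterwards. A simpler rounding gives $2.63$ when a bipartite graph also restricts the signals (Theorem~\ref{thm:bip}). For that problem \cite{DIR} asked whether any constant is possible.

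Finally, \cite{DIR} asked what can be guaranteed when the valuations are drawn from a general prior. Revealing nothing is a $k$-approximation. We show that any better factor is $\mathsf{NP}$-hard to achieve, for both objectives and every fixed $k\ge2$ (Theorem~\ref{thm:hard}). The first and last of our results are thus optimal. The revenue ratios do not match the known hardness, and we leave that gap open.

\paragraph{Related Work}
Emek et al.~\cite{EFGPT} and Miltersen and Sheffet~\cite{MS} maximize revenue without constraints by a linear program with a signal for each pair of bidders. Our relaxation adds to it a variable for opening each signal. For unknown valuations in $[0,1]$, Cheng et al.~\cite{CCDT} obtain welfare $(1-1/e)\OPT-\epsilon$ with $k$ signals in quasipolynomial time. Theorem~\ref{thm:hard} shows that the additive term cannot be dropped unless $\mathsf{NP}$ has quasipolynomial algorithms. Dughmi, Kempe and Qiang~\cite{DKQ} rule out constant approximations for general persuasion with few signals, a different problem in which the sender's and receiver's payoffs may conflict. Badanidiyuru, Bhawalkar and Xu~\cite{BBX} show that exponentially many signals can be necessary in a Bayesian model of ad auctions. We know of no earlier improvement to the revenue ratio of \cite{DIR}.

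Several of our tools are borrowed. Replacing a distribution by a small sample is the method of Maurey~\cite{Pisier} and Alth\"ofer~\cite{Althofer}, and was applied to signaling in \cite{CCDT,Mixture}. Dividing an item fairly among random claimants goes back to Feige and Vondr\'ak~\cite{FV}, and the time-dependent attenuation in Section~\ref{sec:bip} is that of Lee and Singla~\cite{LS}. The constant $0.4762$ in Section~\ref{sec:rev}, and the Poisson rule behind it, come from Bruggmann and Zenklusen's work on bipartite matchings~\cite{BZ}. Sorting bidders and merging neighbors is taken from \cite{DIR}, who credit Ghosh et al.~\cite{GNS}. Our hardness reduction uses the partition systems of Feige~\cite{Feige}.

\section{Preliminaries}

An item $j\in\Omega$ is drawn from a distribution $p$. Independently, the valuations $v_1,\dots,v_n$ of $n\ge2$ players are drawn from a prior $\D$. The valuations are \emph{known} if $\D$ is a point mass. A signaling scheme announces signal $s$ for item $j$ with probability $x_s(j)$, and we call the vector $x_s$ the \emph{bundle} of $s$. Players bid their posterior expected values. For finite $\Omega$, with $\hat v_i(j)=p_jv_i(j)$, this gives
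\[
\mathit{welfare}(x)=\Ex_v\sum_s\max_i\ip{\hat v_i}{x_s},\qquad
\mathit{rev}(x)=\Ex_v\sum_s\operatorname{max2}_i\ip{\hat v_i}{x_s},
\]
where $\operatorname{max2}$ is the second largest value.

In \emph{communication-constrained signaling} the scheme may emit at most $k$ distinct signals in total, that is, $\log_2k$ bits. In \emph{bipartite signaling} we are also given a set of signals $\S$ and a graph $E\subseteq\Omega\times\S$, and require $x_s(j)=0$ for $(j,s)\notin E$. Following \cite{DIR}, every item has a compatible signal, and if $k<|\S|$ then some signal $s_0$ is compatible with all items.

We use the following standard facts about Poisson samples~\cite{LP}.

\begin{fact}\label{fact:poisson}
Let $R$ be a random multiset containing, independently for each of finitely many types $\tau$, a Poisson number of copies of $\tau$ with mean $y_\tau$. For functions $\phi$ and $f$ of polynomial growth,
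\[
\Ex\sum_{\sigma\in R}\phi(\sigma,R-\sigma)=\sum_\tau y_\tau\Ex\phi(\tau,R),
\qquad
\Var f(R)\le\sum_\tau y_\tau\Ex\big(f(R+\tau)-f(R)\big)^2 .
\]
These are the Mecke equation and the Poincar\'e inequality.
\end{fact}

\section{Constrained Signaling with Geometric Valuations}

In this section the items are the points of the simplex $\Omega=\{\omega\in\RR_+^d:\|\omega\|_1=1\}$, and $v_i(\omega)=\ip{v_i}{\omega}$ with $v_i\in[-1,1]^d$.\footnote{Negative values are allowed, as in \cite{DIR}. Replacing each coordinate $t$ of $v_i$ by $(1+t)/2$ removes them and halves every loss, so our lower bound does not rely on them.} The \emph{loss} of a scheme is the amount by which its welfare falls short of the full-information welfare $\Ex\max_iv_i(\omega)$. Let $b(n,d,\epsilon)$ be the least $b$ such that, for all $p$ and $\D$, some scheme with $2^b$ signals has loss at most $\epsilon$. Put
\[
L=\min(d,\ln n),\qquad m=\lceil 2L/\epsilon^2\rceil .
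\]

\begin{theorem}\label{thm:bits}
There is an absolute constant $\epsilon_0>0$ such that for all $n,d\ge2$ and $0<\epsilon\le\epsilon_0$,
\[
b(n,d,\epsilon)=\Theta\left(\log\binom{m+d}{d}\right)=
\begin{cases}\Theta\big(m\log(1+d/m)\big)&\text{if } m\le d,\\ \Theta\big(d\log(1+m/d)\big)&\text{if } m\ge d.\end{cases}
\]
The upper bound is attained by a scheme that does not depend on $p$ or $\D$. The lower bound holds even when the players are i.i.d.
\end{theorem}

\subsection{Sampling Signaling}

Given $\omega$, draw $m$ coordinates independently from the distribution $\omega$, and announce their empirical distribution $\tilde\omega$. There are at most $\binom{m+d}{d}$ possible signals.

\begin{lemma}\label{lem:sample}
This scheme has loss at most $\epsilon$.
\end{lemma}
\begin{proof}
Let $\tilde\imath$ maximize $v_i(\tilde\omega)$. Since $\tilde\imath$ depends only on the signal and the valuations, the welfare is at least $\Ex v_{\tilde\imath}(\omega)$. Fix $\omega$ and $v$, and let $i^*$ maximize $v_i(\omega)$. Then
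\[
v_{\tilde\imath}(\omega)\ge v_{i^*}(\tilde\omega)-\max_i\ip{v_i}{\tilde\omega-\omega},
\]
and $\Ex v_{i^*}(\tilde\omega)=v_{i^*}(\omega)$. By Hoeffding's lemma, the maximum has expectation at most $\sqrt{2\ln n/m}$. Its expectation is also at most $\Ex\|\tilde\omega-\omega\|_1\le\sum_j\sqrt{\omega_j/m}\le\sqrt{d/m}$. One of these two bounds is at most $\epsilon$.
\end{proof}

\subsection{A Matching Lower Bound}

We use sparse goods when $d$ is large and dense goods when $d$ is small. Both constructions rest on standard estimates.

\begin{fact}\label{fact:std}
There is an absolute constant $c_0\in(0,1)$ with the following properties, for all $n\ge2$.
\begin{enumerate}
\item[(a)] If $t\ge\ln n$, the maximum of $n$ independent averages of $t$ random signs has expectation at least $c_0\sqrt{\ln n/t}$.
\item[(b)] If $g_1,\dots,g_n$ are independent uniform unit vectors in $\RR^D$ with $D\geq 2$, and $w$ is a unit vector, then $\Ex\max_i\ip{g_i}{w}\ge c_0\min(1,\sqrt{\ln n/D})$. For $\delta\le1$, also $\Pr[\|g_1-w\|_2\le\delta]\le\delta^{D-1}/2$.
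\item[(c)] (Kashin~\cite{Kashin}) Every $\RR^N$ has a subspace of dimension $\lceil N/2\rceil$ on which $\|\xi\|_1\ge c_0\sqrt N\|\xi\|_2$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:sparse}
Let $t\ge\ln n$ and $q\ge q_0:=2^{16/c_0^2}$ be integers with $tq\le d$. There is an instance with i.i.d.\ players in which every scheme with $b\le(c_0^2/16)\,t\log_2q$ bits has loss at least $(c_0/2)\sqrt{\ln n/t}$.
\end{lemma}
\begin{proof}
Take $t$ disjoint blocks of $q$ coordinates. The good puts mass $1/t$ on one coordinate $X_\ell$ of each block $\ell$, chosen uniformly and independently. The $v_i$ are uniform in $\{-1,1\}^d$. By Fact~\ref{fact:std}(a), the full-information welfare is at least $c_0\sqrt{\ln n/t}$.

Let $s$ be the signal, $\bar\omega=\Ex[\omega\mid s]$, and $\mu_\ell$ the posterior distribution of $X_\ell$. By Hoeffding's lemma the welfare is at most $\sqrt{2\ln n}\,\Ex\|\bar\omega\|_2$. Fano's inequality gives $\Ex\|\mu_\ell\|_\infty\le(I(X_\ell;s)+1)/\log_2q$. Since the $X_\ell$ are independent, $\sum_\ell I(X_\ell;s)\le b$. Hence
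\[
\Ex\|\bar\omega\|_2^2\le\frac1{t^2}\sum_\ell\Ex\|\mu_\ell\|_\infty\le\frac{b/t+1}{t\log_2q}\le\frac{c_0^2}{8t},
\]
and the welfare is at most $(c_0/2)\sqrt{\ln n/t}$.
\end{proof}

\begin{lemma}\label{lem:dense}
There is an absolute constant $c_1>0$ such that for all $n,d\ge2$, there is an instance with i.i.d.\ players in which every scheme with $b$ bits has loss at least $c_1\sqrt{L/d}\cdot2^{-24b/d}$.
\end{lemma}
\begin{proof}
Suppose first that $d\ge7$. Let $N=\lfloor(d-1)/2\rfloor$, and let $V\subseteq\RR^N$ be the subspace of Fact~\ref{fact:std}(c). Its dimension $D$ satisfies $D-1\ge d/12$. For a unit vector $x\in V$, the vector $\xi=x/\sqrt N$ has $\|\xi\|_1\le1$. It defines the good $\omega(x)=(\xi^+,\xi^-,1-\|\xi\|_1)$, padded with a zero if necessary. For a unit vector $g\in V$, the functional $\xi\mapsto c_0\sqrt N\ip{g}{\xi}$ is bounded by $\|\xi\|_1$ on $V$. By the Hahn--Banach theorem it agrees on $V$ with $\ip{u}{\cdot}$ for some $u\in[-1,1]^N$. The valuation $(u,-u,0)$ then assigns value $c_0\ip{g}{x}$ to $\omega(x)$.

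Draw $x$ and the players' vectors $g_1,\dots,g_n$ independently and uniformly from the unit sphere of $V$. By rotational invariance, $\Ex\max_i\ip{g_i}{w}=\kappa\|w\|_2$ for every $w\in V$, and $\kappa\ge c_0\sqrt{L/d}$ by Fact~\ref{fact:std}(b). Let $\bar x=\Ex[x\mid s]$, and let $w_s$ be a unit vector with $\ip{w_s}{\bar x}=\|\bar x\|_2$. The loss equals
\[
c_0\kappa\,(1-\Ex\|\bar x\|_2)=\tfrac12c_0\kappa\,\Ex\|x-w_s\|_2^2 .
\]
The balls of radius $\delta=2^{-b/(D-1)}$ around the $2^b$ points $w_s$ cover at most half of the sphere. So $\Ex\|x-w_s\|_2^2\ge\delta^2/2\ge2^{-24b/d}/2$, as required.

For $d\le6$, use the goods $(t,1-t,0,\dots,0)$ with $t$ uniform in $[0,1]$. With probability $1/n$ a player has value $t-\theta$, where $\theta$ is uniform in $[0,1]$, and otherwise has value $0$. By convexity the loss is nonnegative for every valuation profile. With probability at least $1/e$ exactly one player is of the first kind, and then a posterior mean $\bar t$ yields expected welfare $\bar t^{\,2}/2$. The loss is therefore at least $\Ex(t-\bar t)^2/(2e)$. This is $\Omega(4^{-b})$, because $\bar t$ takes at most $2^b$ values.
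\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
The upper bound is Lemma~\ref{lem:sample}, and the second equality is the usual estimate for binomial coefficients. For the lower bound, note that $m\le3L/\epsilon^2$. Lemma~\ref{lem:dense} gives $b\ge\frac d{48}\log_2\frac{c_1^2m}{3d}$. This is $\Omega(d\log(1+m/d))$ when $m\ge Kd$, for a large constant $K$.

Now let $m<Kd$. If $\epsilon_0^2\le2/K$, this forces $L=\ln n$. Apply Lemma~\ref{lem:sparse} with $t=\lfloor\gamma m\rfloor$ and $q=\lfloor d/t\rfloor$. A small enough constant $\gamma>0$ ensures $q\ge q_0$ and $(c_0/2)\sqrt{\ln n/t}>\epsilon$. A small enough $\epsilon_0$ then ensures $t\ge\ln n$. So $b=\Omega(t\log q)=\Omega(m\log(2+d/m))$, which suffices since $\binom{m+d}{d}\le(e+ed/m)^m$.
\end{proof}

\section{Constrained Signaling with Arbitrary Valuations}

From now on $\Omega$ is finite, the valuations are nonnegative, and the input is listed explicitly.

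\subsection{Revenue Maximization with Known Valuations}

We prove the following two results. The guarantees are in expectation over the coins of the algorithm. Every scheme it outputs satisfies the constraints.

\begin{theorem}\label{thm:rev}
Revenue maximization in communication-constrained signaling with known valuations has a randomized polynomial-time $1.84$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:bip}
Revenue maximization in bipartite signaling with known valuations has a randomized polynomial-time $2.63$-approximation algorithm.
\end{theorem}

\subsubsection{The Relaxation}

Let $\OPT$ be the optimal revenue. An \emph{option} $o$ is a pair of distinct players, together with a signal $s(o)$ in the bipartite case. Consider the linear program
\[
\begin{array}{lll}
\text{maximize}&\sum_ow_o\\[2pt]
\text{subject to}&w_o\le\ip{\hat v_i}{x_o}&\text{for both players $i$ of each option $o$,}\\[2pt]
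&0\le x_o(j)\le y_o,\quad\sum_ox_o(j)\le1&\text{for all $o$ and $j$,}\\[2pt]
&\sum_oy_o\le k.
\end{array}
\]
In the bipartite case we add $\sum_{o:s(o)=s}y_o\le1$ for each $s$, and $x_o(j)=0$ for $(j,s(o))\notin E$. Any scheme gives a solution with integral $y$ and value equal to its revenue: assign each signal to the option of its two highest bidders. So the value $\Lambda$ of the program is at least $\OPT$. We may assume that $k$ is polynomially bounded, since in the first problem signals with the same option can be merged, and in the second $k\le|\S|$.

A \emph{partial scheme} is one that satisfies only $\sum_sx_s(j)\le1$.

\begin{lemma}\label{lem:easy}
(a) A partial scheme with at most $k$ signals can be completed without losing revenue. (b) For constant $k$, an optimal scheme can be found in polynomial time. (c) Keeping only the $k$ most lucrative signals of a partial scheme with $N$ signals loses revenue at most $(N-k)^+\OPT/k$.
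\end{lemma}
\begin{proof}
(a) Revenue is monotone in each bundle, so leftover items may be added to any compatible signal. In the bipartite case with $k<|\S|$, first rename a used signal to $s_0$ if $s_0$ is unused, and put the leftovers there. (b) Solve the program for each integral $y$ and apply (a). (c) By (a), the retained signals earn at most $\OPT$ together, so each discarded signal earns at most $\OPT/k$.
\end{proof}

We may therefore assume that $k$ exceeds any given constant. Fix an optimal solution and discard the options with $w_o=0$. Put $z_{oj}=x_o(j)/y_o\in[0,1]$ and $r_o=w_o/y_o$. Then
\begin{equation}\label{eq:load}
\sum_oy_or_o=\Lambda,\qquad\sum_oy_oz_{oj}\le1\quad\text{for every item } j.
\end{equation}
Let $i$ and $i'$ be the first and second player of $o$. Scale the vectors $(\hat v_i(j)z_{oj})_j$ and $(\hat v_{i'}(j)z_{oj})_j$ down to vectors $a_o$ and $a'_o$ that each sum to $r_o$. A bundle containing $\theta_jz_{oj}$ of each item $j$ is worth at least
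\[
A=\sum_ja_{oj}\theta_j\ \text{ to $i$},\qquad\text{and at least}\qquad A'=\sum_ja'_{oj}\theta_j\ \text{ to $i'$}.
\]
It therefore earns revenue at least $\min(A,A')$.

Define the \emph{common value} of $o$ as $c_o=\sum_j\min(a_{oj},a'_{oj})$, and its \emph{unshared value} as $u_o=r_o-c_o$. We match the items that $i$ values more with those that $i'$ values more, using the weights
\[
g_{jj'}=(a_{oj}-a'_{oj})^+\,(a'_{oj'}-a_{oj'})^+/u_o ,
\]
taken to be $0$ if $u_o=0$. These weights vanish for $j=j'$ and total $u_o$. Their row sums are $(a_{oj}-a'_{oj})^+$, and their column sums are $(a'_{oj'}-a_{oj'})^+$. Hence
\begin{align}
A-A'&=\sum_{j,j'}g_{jj'}(\theta_j-\theta_{j'}),\label{eq:diff}\\
\min(A,A')&\ge\sum_j\min(a_{oj},a'_{oj})\,\theta_j+\sum_{j,j'}g_{jj'}\min(\theta_j,\theta_{j'}).\label{eq:pair}
\end{align}
By \eqref{eq:pair}, it is enough to control the shares $\theta_j$ two items at a time.\footnote{The shares used below are explicit one-dimensional integrals, and can be approximated from below to any inverse polynomial accuracy. The slack in the constants $1.84$ and $2.63$ absorbs this error and that of sampling, and we ignore both.}

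\subsubsection{A Warmup: Bipartite Signaling}\label{sec:bip}

Each signal $s$ independently picks at most one of its options, picking $o$ with probability $y_o$. Let $q_{sj}=\sum_{o:s(o)=s}y_oz_{oj}$, so that $\sum_sq_{sj}\le1$. Once the picks are fixed, the following lottery defines a partial scheme.

Each signal $s$ draws $T_s$ and $Z_s$ independently and uniformly from $[0,1]$. If it picked $o$, it requests each item $j$ independently with probability $z_{oj}$. A request is \emph{live} if $Z_s\le e^{-T_sq_{sj}}$. Each item goes to the live request with the earliest time $T_s$. Let $\theta_{sj}$ be the probability, given the picks, that $s$ would win $j$ if it requested it. The bundle of $s$ is then $(\theta_{sj}z_{oj})_j$.

\begin{lemma}\label{lem:bip}
Whichever option $s$ picks, $\Ex\theta_{sj}\ge1-1/e$, and for $j\ne j'$,
\[
\Ex\min(\theta_{sj},\theta_{sj'})\ge\int_0^1(2e^{-t/2}-1)^2\,dt=8e^{-1/2}-4e^{-1}-3>0.3807 .
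\]
\end{lemma}
\begin{proof}
Another signal $s'$ makes a live request for $j$ before time $t$ with probability $\int_0^tq_{s'j}e^{-\tau q_{s'j}}d\tau=1-e^{-tq_{s'j}}$. So $\Ex\theta_{sj}=\int_0^1\prod_{s'}e^{-tq_{s'j}}dt\ge1-1/e$, where the product includes $s$ itself.

Let $\phi(t)=2e^{-t/2}-1$. On $[0,1]$ this function is log-concave, $\phi(0)=1$, and $0<\phi(t)\le e^{-t}$. Consider $s'\ne s$, and write $q=q_{s'j}$ and $q'=q_{s'j'}$, where by symmetry $q\ge q'$. We claim that with probability at least $\phi(t)^{q+q'}$, signal $s'$ makes no live request for $j$ or $j'$ before time $t$.

If $q+q'\le1$, a union bound shows that this probability is at least
\[
e^{-tq}+e^{-tq'}-1\ge\phi(t(q+q'))\ge\phi(t)^{q+q'}.
\]
Now let $q+q'>1$. If both items are requested and the request for $j$ is live, then so is the request for $j'$. Item $j$ is requested without $j'$ with probability at most $1-q'$, and such a request at time $\tau$ is live with probability $e^{-\tau q}\le e^{-\tau(1-q')}$. So the probability in the claim is at least $e^{-tq'}+e^{-t(1-q')}-1\ge\phi(t)\ge\phi(t)^{q+q'}$.

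Given $T_s=t$, the requests of $s$ itself would both be live with probability $e^{-t\max(q_{sj},q_{sj'})}\ge\phi(t)^{q_{sj}+q_{sj'}}$. The exponents over all signals sum to at most $2$. Thus $s$ would win both items with probability at least $\int_0^1\phi(t)^2dt$. Given the picks, the probability of this event is at most $\min(\theta_{sj},\theta_{sj'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
By \eqref{eq:pair} and Lemma~\ref{lem:bip}, the partial scheme has expected revenue at least $0.3807\Lambda$. Its number of signals has mean and variance at most $k$, so Lemma~\ref{lem:easy}(c) loses at most $\Lambda/\sqrt k$ in expectation. Since $1/0.3807<2.63$, the theorem follows for large $k$. Lemma~\ref{lem:easy}(b) handles the remaining $k$.
\end{proof}

\subsubsection{Communication-Constrained Signaling}\label{sec:rev}

Without the bipartite graph, we are free to break up an option and pair its players with others. The analysis involves three constants:
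\[
\rho=1-\frac1e\approx0.63212,\qquad
\rho_2=\frac{1-e^{-2}}2\approx0.43233,\qquad
\beta=\sum_{t\ge0}\frac{\Pr[\mathrm{Poisson}(1)\le t]^2}{(t+1)(t+2)}\approx0.47622.
\]
Keeping an option together will earn $\rho c_o+\beta u_o$, and splitting it will earn $\rho_2c_o+\rho u_o$. Splitting is unsafe when one player accounts for much of the revenue, since that player may find no partner of comparable value. For such a player we instead even out the value across the signals in which the player takes part.

Fix a small constant $\delta>0$, put $\eta=\delta^3$, and assume $k\ge\delta^{-4}$. We first arrange that no single copy of an option matters much. Define
\[
\Gamma_{oo'}=\sum_jz_{oj}\,|a_{o'j}-a'_{o'j}|\le2r_{o'},\qquad I_o=\sum_{o'}y_{o'}\Gamma_{oo'} .
\]
By \eqref{eq:load}, $\sum_oy_oI_o\le2\Lambda$. To \emph{dilute} the solution, multiply each $y_o$ by $M_o=\lceil(r_o+I_o)/(\eta\Lambda)\rceil$ and divide $z_o$, $a_o$ and $a'_o$ by $M_o$. This preserves \eqref{eq:load} and divides $r_o$ and $I_o$ by $M_o$. Afterwards,
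\begin{equation}\label{eq:dilute}
r_o+I_o\le\eta\Lambda\ \text{ for all $o$},\qquad\sum_oy_o(r_o+I_o)\le3\Lambda,\qquad\sum_oy_o\le k+3/\eta .
\end{equation}
Let $m_i=\sum_{o\ni i}y_or_o$, and call player $i$ \emph{heavy} if $m_i>\delta\Lambda$. Since $\sum_im_i=2\Lambda$, at most $2/\delta$ players are heavy.

\begin{algorithm}[ht]
\caption{Revenue maximization with $k$ signals}\label{alg:main}
\begin{algorithmic}[1]
\STATE Solve the linear program and dilute its solution.
\STATE Call an option \emph{pooled} if it has a heavy player, and list such a player first. Call any other option \emph{kept} if $\rho c_o+\beta u_o\ge\rho_2c_o+\rho u_o$, and \emph{split} otherwise.
\STATE Draw a multiset $R$ of \emph{tokens}, with all counts independent. A kept or pooled option $o$ contributes $\mathrm{Poisson}(y_o)$ \emph{whole} tokens. A split option $o$ contributes $\mathrm{Poisson}(y_o)$ \emph{half} tokens for each of its two players.
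\STATE Give each token a bundle, by the lottery below.
\STATE Turn the bundles into signals, as in Lemmas~\ref{lem:kept}, \ref{lem:split} and \ref{lem:pooled}.
\STATE Keep the $k$ most lucrative signals and complete the scheme.
\end{algorithmic}
\end{algorithm}

The lottery is as follows. Each token of option $o$ requests each item $j$ independently with probability $z_{oj}$. Requests by whole tokens are \emph{primary}. For a split option, requests for $j$ by the first player's tokens are primary if $a_{oj}\ge a'_{oj}$ and \emph{secondary} otherwise, and requests by the second player's tokens are of the opposite kind. By \eqref{eq:load}, the expected number of requests of each kind for an item is at most $1$. We add independent Poisson numbers of dummy requests to make each of these expectations exactly $1$. An item goes to a uniformly random primary request, or, if there is none, to a uniformly random secondary request.

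Let $\theta_{\sigma j}$ be the probability, given $R$, that token $\sigma$ would win $j$ if it requested it. The bundle of a token $\sigma$ of option $o$ is $(\theta_{\sigma j}z_{oj})_j$, and these bundles sum to at most $1$ on every item. By the Mecke equation, we can compute the expectation of a sum over tokens by adding one token $\sigma$ to $R$ and weighting its contribution by $y_o$. We do so throughout.

\begin{lemma}\label{lem:lottery}
Add a token $\sigma$ to $R$. Then $\Ex\theta_{\sigma j}=\rho$ if its request for $j$ is primary, and $\Ex\theta_{\sigma j}=\rho/e$ if it is secondary. If $\sigma$ is whole and $j\ne j'$, then $\Ex\min(\theta_{\sigma j},\theta_{\sigma j'})\ge\beta$.
\end{lemma}
\begin{proof}
The numbers of rival primary and secondary requests for $j$ are independent $\mathrm{Poisson}(1)$ variables. Let $N_j$ be the former. The first two claims follow from $\Ex\frac1{1+N_j}=\rho$ and $\Pr[N_j=0]=1/e$.

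For a whole token, $\theta_{\sigma j}=\Ex[\frac1{1+N_j}\mid R]$. By concavity of the minimum,
\[
\Ex\min(\theta_{\sigma j},\theta_{\sigma j'})\ge\Ex\frac1{1+\max(N_j,N_{j'})}=\sum_{t\ge0}\frac{\Pr[N_j\le t,\ N_{j'}\le t]}{(t+1)(t+2)} .
\]
The numbers of rivals making a primary request for $j$ only, for $j'$ only, and for both are independent. The events $N_j\le t$ and $N_{j'}\le t$ are decreasing in these three numbers. By Harris's inequality they are positively correlated, so the sum is at least $\beta$.
\end{proof}

\begin{lemma}\label{lem:kept}
With one signal per token, the tokens of kept options earn expected revenue at least $\sum_{o\ \mathrm{kept}}y_o(\rho c_o+\beta u_o)$.
\end{lemma}
\begin{proof}
Combine \eqref{eq:pair} with Lemma~\ref{lem:lottery}.
\end{proof}

\begin{lemma}\label{lem:split}
With at most one signal per two tokens, the tokens of split options can earn expected revenue at least $\sum_{o\ \mathrm{split}}y_o(\rho_2c_o+\rho u_o)-O(\sqrt\delta)\Lambda$.
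\end{lemma}
\begin{proof}
Merge the bundles of all half tokens of player $i$. Let $V_i$ be the sum of the corresponding quantities $A$ or $A'$, so that the merged bundle is worth at least $V_i$ to $i$. Sort the players who have tokens by decreasing $V_i$. Merge the first with the second, the third with the fourth, and so on, making one signal from each pair. Each signal earns at least the smaller of its two values. The total is therefore at least $\frac12(\sum_iV_i-\max_iV_i)$.

We have $\sum_j\max(a_{oj},a'_{oj})=c_o+2u_o$. By Lemma~\ref{lem:lottery}, a split option $o$ thus contributes
\[
y_o\Big(\rho(c_o+2u_o)+\frac\rho e\,c_o\Big)=2y_o(\rho_2c_o+\rho u_o)
\]
to $\Ex\sum_iV_i$. It remains to bound the maximum. Only players who are not heavy have half tokens. For such a player, $V_i$ is at most the sum of $r_o$ over the player's half tokens. That sum has mean at most $m_i\le\delta\Lambda$ and, by \eqref{eq:dilute}, variance at most $\eta\Lambda m_i$. Hence $\Ex\max_iV_i\le(\sum_i\Ex V_i^2)^{1/2}\le\sqrt{2(\delta+\eta)}\,\Lambda$.
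\end{proof}

\begin{lemma}\label{lem:pooled}
With one signal per token, the tokens of pooled options can earn expected revenue at least $\big(\rho-\frac{\rho-\beta}4\big)\sum_{o\ \mathrm{pooled}}y_or_o-O(\sqrt\delta)\Lambda$.
\end{lemma}
\begin{proof}
Fix a heavy player $h$, and let $R_h$ be the tokens of the pooled options whose first player is $h$. For $\sigma\in R_h$ of option $o$, let $A_\sigma$ and $A'_\sigma$ be the two values of its bundle, and define
\[
\Delta_{\sigma j}=\sum_{j'}g_{jj'}(\theta_{\sigma j}-\theta_{\sigma j'})^+,\qquad
P_\sigma=\sum_j\Delta_{\sigma j},\qquad
Q_\sigma=\sum_{j,j'}g_{jj'}(\theta_{\sigma j'}-\theta_{\sigma j})^+ .
\]
By \eqref{eq:diff}, $A_\sigma-A'_\sigma=P_\sigma-Q_\sigma$.

For each $j$ with $\Delta_{\sigma j}>0$, move $z_{oj}\Delta_{\sigma j}/a_{oj}$ of item $j$ from the bundle of $\sigma$ to a pool belonging to $h$. This is possible because $\Delta_{\sigma j}\le a_{oj}\theta_{\sigma j}$. The pool gains value at least $P_\sigma$ for $h$. The remaining bundle is worth at least $A_\sigma-P_\sigma=A'_\sigma-Q_\sigma$ to $h$. It is worth at least $A'_\sigma-\ell_\sigma$ to the second player, where $\ell_\sigma=\sum_j\Delta_{\sigma j}a'_{oj}/a_{oj}$.

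Now divide the pool among the tokens of $R_h$ in proportion to $Q_\sigma$, and make each token a signal. These signals earn at least
\[
\sum_{\sigma\in R_h}(A'_\sigma-\ell_\sigma)-X_h^+,\qquad\text{where}\quad X_h=\sum_{\sigma\in R_h}(Q_\sigma-P_\sigma)=\sum_{\sigma\in R_h}(A'_\sigma-A_\sigma).
\]
By Lemma~\ref{lem:lottery}, an added token has $\Ex A_\sigma=\Ex A'_\sigma=\rho r_o$, and so $\Ex X_h=0$. The same lemma gives $\Ex(\theta_{\sigma j}-\theta_{\sigma j'})^+\le\rho-\beta$, whence $\Ex\Delta_{\sigma j}\le(\rho-\beta)(a_{oj}-a'_{oj})^+$. Since $(a-a')a'/a\le a/4$ for $a>0$, we get $\Ex\ell_\sigma\le(\rho-\beta)r_o/4$.

It remains to bound $\Ex X_h^+$. Add to $R$ a token of any option $o$. Its own term in $X_h$, if it has one, is at most $r_o$ in absolute value. It changes each existing $\theta_{\sigma j}$ by at most $z_{oj}$, the probability that it requests $j$. So $X_h$ changes by at most $r_o+Z$, where $Z=\sum_{\sigma\in R_h}\Gamma_{o,o(\sigma)}$ and $o(\sigma)$ is the option of $\sigma$. The variable $Z$ has mean at most $I_o$ and variance at most $\sum_{o'}y_{o'}\Gamma_{oo'}^2\le2\eta\Lambda I_o$. By \eqref{eq:dilute}, $\Ex(r_o+Z)^2\le3\eta\Lambda(r_o+I_o)$. Each option has at most two types of token, so the Poincar\'e inequality gives
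\[
\Var X_h\le2\sum_oy_o\cdot3\eta\Lambda(r_o+I_o)\le18\eta\Lambda^2 .
\]
Summing over the heavy players, $\sum_h\Ex X_h^+\le(2/\delta)\sqrt{18\eta}\,\Lambda=O(\sqrt\delta)\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Consider an option that is not pooled, and average $\rho c_o+\beta u_o$ and $\rho_2c_o+\rho u_o$ with weights proportional to $\rho-\rho_2$ and $\rho-\beta$. This shows that the larger of the two is at least $\alpha r_o$, where
\[
\alpha=\frac{\rho^2-\beta\rho_2}{2\rho-\beta-\rho_2}>0.5445 .
\]
For pooled options, $\rho-(\rho-\beta)/4>0.59>\alpha$. By Lemmas~\ref{lem:kept}--\ref{lem:pooled}, the partial scheme built in Step~5 has expected revenue at least $(\alpha-O(\sqrt\delta))\Lambda$.

Its number of signals is at most the number of whole tokens plus half the number of half tokens. This quantity has mean and variance at most $k+3/\eta$. By Lemma~\ref{lem:easy}(c), Step~6 loses at most $(3/\eta+\sqrt{k+3/\eta})\Lambda/k=O(\delta)\Lambda$ in expectation. Since $1/\alpha<1.837$, a small enough constant $\delta$ proves the theorem for $k\ge\delta^{-4}$. Lemma~\ref{lem:easy}(b) handles the remaining $k$.
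\end{proof}

\subsection{Unknown Valuations and Hardness of Approximation}

Now let $\D$ be given as a list of valuation profiles with their probabilities. If the list has constant length, \cite{DIR} approximate welfare within $e/(e-1)$. For general lists, the trivial algorithm turns out to be optimal.

\begin{theorem}\label{thm:hard}
In communication-constrained signaling with unknown valuations, revealing nothing is a $k$-approximation for both welfare and revenue. For every fixed $k\ge2$ and $\epsilon>0$, approximating either objective within $k-\epsilon$ is $\mathsf{NP}$-hard.
\end{theorem}
\begin{proof}
Both objectives are monotone in each bundle. So each of the $k$ signals contributes at most as much as a single signal containing all items. This proves the first claim.

For the second we reduce from label cover. An instance is a biregular bipartite graph on $W\cup U$, with alphabets $\Sigma_W$ and $\Sigma_U$ and a map $\pi_{wu}:\Sigma_W\to\Sigma_U$ on each edge. A labeling $\lambda$ satisfies the edge $wu$ if $\pi_{wu}(\lambda(w))=\lambda(u)$. For every $\gamma>0$ there are constant alphabets for which it is $\mathsf{NP}$-hard to distinguish instances where all edges can be satisfied from those where at most a $\gamma$ fraction can~\cite{ALMSS,Raz}.

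The items are the pairs $(u,\xi)$ with $u\in U$ and $\xi:\Sigma_U\to[k]$, and $p$ is uniform. The players are the pairs $(\ell,c)\in\Sigma_W\times[k]$. The valuation profile is indexed by a uniformly random $w\in W$. In profile $w$, player $(\ell,c)$ has value $|U|/\deg(w)$ for the item $(u,\xi)$ if $u$ is adjacent to $w$ and $\xi(\pi_{wu}(\ell))=c$. All other values are $0$. For a scheme $x$, put
\[
f_s(u)=\Ex_\xi x_s(u,\xi),\qquad f_s(u,a,c)=\Ex_\xi[x_s(u,\xi)\mid\xi(a)=c].
\]
Writing $u\sim w$ for a random neighbor of $w$, we have
\begin{equation}\label{eq:lc}
\mathit{welfare}(x)=\frac1k\sum_{s=1}^k\Ex_w\max_{\ell,c}\Ex_{u\sim w}f_s(u,\pi_{wu}(\ell),c).
\end{equation}

Suppose that $\lambda$ satisfies all edges, and announce $\xi(\lambda(u))$ for the item $(u,\xi)$. For signal $s$ and profile $w$, the player $(\lambda(w),s)$ makes the inner expectation in \eqref{eq:lc} equal to $1$. The welfare is $1$.

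Now suppose that no labeling satisfies more than a $\gamma$ fraction of the edges, and let $x$ be any scheme. Put $\zeta=\gamma^{1/3}$. Let $L_u$ be the set of labels $a$ such that $f_s(u,a,c)>f_s(u)+\zeta$ for some $s$ and $c$. For fixed $s$ and $u$, the functions $\xi\mapsto f_s(u,a,\xi(a))-f_s(u)$, one for each $a$, are the projections of $x_s(u,\cdot)$ onto mutually orthogonal subspaces. Their squared norms therefore sum to at most $1$. A label that $s$ places in $L_u$ has squared norm at least $\zeta^2/k$. Summing over $s$ gives $|L_u|\le k^2/\zeta^2$.

For any labeling $\lambda$ of $W$, at most a $\gamma k^2/\zeta^2=k^2\zeta$ fraction of the edges have $\pi_{wu}(\lambda(w))\in L_u$. Otherwise, labeling each $u$ at random from $L_u$ would satisfy more than a $\gamma$ fraction in expectation. Apply this, for each $s$, to the labels that attain the maxima in \eqref{eq:lc}. Since $\sum_sf_s(u)=1$, we obtain
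\[
\mathit{welfare}(x)\le\frac1k\sum_{s=1}^k\Big(\Ex_uf_s(u)+\zeta+k^2\zeta\Big)=\frac1k+(1+k^2)\zeta .
\]
Taking $\gamma$ small gives a gap larger than $k-\epsilon$. Finally, as in \cite{DIR}, duplicating every player makes the revenue of each scheme equal to its welfare.
\end{proof}

\section{Conclusions and Future Work}

We have determined the communication needed for inner product valuations, and the approximability of signaling with a fixed number of signals under general priors. For revenue with known valuations, the best ratio now lies between $e/(e-1)$ and $1.84$, or between $e/(e-1)$ and $2.63$ in the bipartite case.

Is $e/(e-1)$ achievable for revenue with $k$ signals? Our bounds reach that ratio for options whose value is entirely common, and for options whose value is entirely unshared. The worst case for our analysis is an option with about $44\%$ common value. Handling such options may require sampling them in a correlated way.

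Two further questions remain. The prior in Theorem~\ref{thm:hard} is correlated across players; does independence permit a constant approximation? And what is the analogue of Theorem~\ref{thm:bits} for the subspace valuations of \cite{DIR}?

\end{document}
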